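\documentclass[12pt,a4paper]{article}
\usepackage{a4wide,amsmath,amssymb}
\newcommand{\E}{\mathbb{E}}
\newcommand{\pd}{\partial}
\newcommand{\eps}{\epsilon}
\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\bf\Large Non-singular Non-critical Bosonic Strings at Finite $\alpha'$}

\vspace{1cm}
{\bf Abstract}
\end{center}
The non-critical ($D=5$) background interpolating between $AdS_5$ and the flat linear dilaton, known as a solution of the one-loop beta function equations, is promoted to a conformal field theory defined non-perturbatively in $\alpha'$. Its correlators are constructed on every closed Riemann surface and shown to be Weyl covariant with $c=26$. The construction covers all odd dimensions $3\le D\le 25$, as well as the $AdS$ limit. At fixed moduli, the vacuum amplitudes of genus two and higher are finite in the interpolating background. The exact reflection amplitude, the breaking of boundary rotations and the closed string tachyon are also discussed.

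\section{Introduction}

Anti de Sitter backgrounds supported only by Neveu-Schwarz fields allow holography to be studied with an ordinary sigma model. Below the critical dimension, however, the central charge deficit fixes the curvature in string units. No parameter is then left to suppress $\alpha'$ corrections.

The flat linear dilaton \cite{myers},
\begin{equation}\label{ld}
\Phi=-Qr,\qquad Q^2=\frac{26-D}{6\alpha'},
\end{equation}
is exact, but it is strongly coupled at one end. \'Alvarez, G\'omez, Hern\'andez and Resco \cite{aghr} found a five-dimensional Euclidean solution of the one-loop equations in which that end is replaced by $AdS_5$ with a $B$-field. It is smooth and its string coupling is bounded. Its scalar curvature reaches $-20Q^2=-70/\alpha'$, and they warned that higher orders could matter. Is there a conformal field theory behind this solution?

Several partial answers are known. De Boer and Shatashvili \cite{dbs} argued, using free fields, that the $AdS_{2n+1}$ models are exactly conformal. In three dimensions the interpolating background is a marginal deformation of the $SL(2)$ model \cite{forste}. It belongs to a class shown to be conformal to all orders by Horowitz and Tseytlin \cite{ht}, and its correlators were studied in connection with $T\bar T$ \cite{ttbar}. These arguments do not construct the correlators when $D>3$.

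The strongest non-perturbative result we know of is due to Guillarmou, Kupiainen and Rhodes \cite{gkr}. They constructed the Euclidean $AdS_3$ model at level $k>3$ by the probabilistic methods of Liouville theory \cite{dkrv,grv}. We shall label backgrounds by $D=2n+1$, by $b=\sqrt{\alpha'}Q$, and by an interpolation parameter $\lambda\ge0$ that vanishes for $AdS$. Their result is the case $n=1$, $\lambda=0$, $b<1$. The solution of \cite{aghr} has $n=2$, $\lambda>0$, $b^2=7/2$, so it lies outside that case in three respects. The last is the most serious, because for $b>1$ the usual normal-ordered exponential of a free field vanishes as a measure.

We construct the theory for all $n\geq1$, all $\lambda\ge0$ and all $b\neq1$, with the following results.
\begin{enumerate}
\item The correlators of exponential vertex operators exist in an explicit range of charges, at every genus. They are exactly Weyl covariant, with $c=2n+1+6b^2$.
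\item The exact vacuum amplitude density along the holographic direction agrees, up to constant factors, with the one predicted by the classical dilaton. For $\lambda>0$ it is integrable at every genus $h\ge2$. This is the form that the bounded coupling of \cite{aghr} takes at finite $\alpha'$.
\item The reflection amplitude is obtained in closed form. For $n\ge2$ the scalar three-point function is not $SO(2n)$ invariant, and it is bounded above by the three-dimensional one.
\end{enumerate}

We follow \cite{gaw,ht,gkr} in integrating out the boundary coordinates first. For $b>1$ the warp factor is defined with the dual, or atomic, chaos of \cite{dup,bjrv}, which we obtain from a single form of cutoff valid for all $b\neq1$. This prescription is part of the definition of the model, and we give reasons for it in Sections 3 and 5.

As in \cite{dkrv,gkr}, a conformal field theory means here a family of correlators covariant under diffeomorphisms and Weyl transformations. We do not prove sewing axioms or integrate over moduli. The target space remains Euclidean, and the tachyon is not removed.

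\section{$AdS_{2n+1}$ and the Bosonic String}

Set $\alpha'=1$ and $\phi=-r$. Group the boundary coordinates $x\in\mathbb R^{2n}$ into $\gamma\in\mathbb C^n$, with K\"ahler form $\Omega=dx^1\wedge dx^2+\dots+dx^{2n-1}\wedge dx^{2n}$. Consider
\begin{equation}\label{ansatz}
ds^2=d\phi^2+a\,d\vec x^{\,2},\qquad B=i\,a\,\Omega,\qquad \Phi=b\phi+nA,\qquad a=e^{2A(\phi)} .
\end{equation}
The one-loop conditions are
\begin{align}
&R_{MN}+2\nabla_M\nabla_N\Phi-\tfrac14H^2_{MN}=0,\qquad \nabla^P(e^{-2\Phi}H_{PMN})=0,\nonumber\\
&\tfrac{D-26}{6}+(\nabla\Phi)^2-\tfrac12\nabla^2\Phi-\tfrac1{24}H^2=0 .
\end{align}
In an orthonormal frame,
\begin{align*}
R_{\phi\phi}&=-2n(A''+A'^2),& R_{\mu\nu}&=-(A''+2nA'^2)\delta_{\mu\nu},\\
H^2_{\phi\phi}&=-8nA'^2,& H^2_{\mu\nu}&=-8A'^2\delta_{\mu\nu}.
\end{align*}
The $\phi\phi$ equation holds identically. The $\mu\nu$ equation and the equation for $B$ both reduce to $(a^{-1})''=2b(a^{-1})'$. The dilaton equation then fixes $b$, and we obtain
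\begin{equation}\label{warp}
a^{-1}=\lambda+\mu e^{2b\phi},\qquad b^2=\frac{26-D}{6}.
\end{equation}
We take $\mu>0$ and $\lambda\geq0$. For $\lambda=0$ this is the $AdS_{2n+1}$ background of \cite{dbs}. For $n=2$, $\mu=1$ and $\lambda=2Qc'$ it is the interpolating solution of \cite{aghr}. Note that $b\ne1$ whenever $D$ is odd. From now on $b\neq1$ is treated as a free positive parameter.

The factor $i$ in $B$, which is not displayed in \cite{aghr}, cannot be avoided. On $AdS$ with a linear dilaton the $\phi\phi$ equation requires $H^2_{\phi\phi}<0$, which no real $H$ satisfies in a positive metric. This factor also makes the world-sheet action real. The metric and $B$ terms for $\gamma$ add up to
\begin{equation}\label{sgamma}
S_\gamma=\frac1\pi\int_\Sigma a\,|\pd_{\bar z}\gamma|^2\,d^2z ,
\end{equation}
where $d^2z$ is Lebesgue measure.

Let $\Sigma$ be closed and of genus $h$, with metric $g$, area element $dv$ and scalar curvature $K$. Let $G$ be the Green function of zero mean, normalized by $G\sim-\log|z-w|$. Choose holomorphic differentials $\omega_\ell$ with $\frac1\pi\int\omega_\ell\bar\omega_{\ell'}d^2z=\delta_{\ell\ell'}$. The partition function of a free boson is $Z=(\mathrm{Area}/\det'(-\nabla^2))^{1/2}$. We drop numerical factors that depend only on $h$ and $n$.

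For a smooth positive function $a$ on $\Sigma$, the integral over $\gamma$ is Gaussian. We define its measure by the covariant norm $\int a|\gamma|^2dv$. For one complex component the relevant operator is ${\cal D}=e^A\bar\pd e^{-A}$. Its kernel is spanned by $e^A$ and its cokernel by the $e^{-A}\bar\omega_\ell$, with Gram matrices
\begin{equation}
N_0=\int a\,dv,\qquad N_{\ell\ell'}=\frac1\pi\int a^{-1}\omega_\ell\bar\omega_{\ell'}\,d^2z .
\end{equation}
Let $P_0$ and $P_1$ be the corresponding projectors. Under a variation $\dot A$ we have $\dot{\cal D}=[\dot A,{\cal D}]$, so the zeta-regularized logarithm of the determinant $\det'{\cal D}^\dagger{\cal D}$ varies by
\begin{equation}
2\,\mathrm{Tr}\,\dot A(P_0-P_1)-2\lim_{t\to0}\mathrm{Tr}\,\dot A\big(e^{-t{\cal D}^\dagger{\cal D}}-e^{-t{\cal D}{\cal D}^\dagger}\big).
\end{equation}
The first term is the variation of $\log(N_0\det N)$. The second is given by the local index density $\frac1{8\pi}K-\frac1{2\pi}\nabla^2A$. Integrating from $A=0$,
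\begin{equation}\label{anom}
\frac{N_0}{\det'{\cal D}^\dagger{\cal D}}=\frac{Z^2\,e^{S_{an}}}{\det N},\qquad
S_{an}=\frac1{4\pi}\int\big(2|\nabla A|^2+KA\big)dv .
\end{equation}
The local part agrees with \cite{gaw,ht}.

Now insert $\prod_k e^{ip_k\cdot x(z_k)}$ at distinct points $z_k$. To regularize, we average $x$ over a circle about $z_k$ in a local conformal coordinate, with radius $\delta$ as measured by the metric at $z_k$. A subscript $\delta$ denotes this average. The constant mode of $\gamma$ imposes $\sum p_k=0$, and we omit the corresponding delta function. Regarding $p_k$ as a vector in $\mathbb C^n$, define
\begin{equation}\label{beta}
\beta_{u,\delta}(z)=\sum_k\bar p_k\,\pd_zG_\delta(z,z_k)+\sum_{\ell=1}^hu_\ell\,\omega_\ell(z),\qquad u_\ell\in\mathbb C^n .
\end{equation}
Integration by parts gives $\sum_k p_k\cdot x_\delta(z_k)=\frac2\pi\mathrm{Re}\int\beta_{u,\delta}\,\pd_{\bar z}\gamma\,d^2z$ for any $u$. The form $\pd_{\bar z}\gamma$ is constrained only by its vanishing pairing with the $\omega_\ell$. Hence the normalized Gaussian average of the insertions is
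\[
\exp\Big(-\frac1\pi\min_u\int a^{-1}|\beta_{u,\delta}|^2d^2z\Big).
\]
Multiplying by $(\det N)^{-n}$ turns the minimum into an integral over $u$. The complete $\gamma$ integral is therefore $Z^{2n}e^{nS_{an}}W_\delta[a^{-1}dv]$, where
\begin{equation}\label{W}
W_\delta[a^{-1}dv]=\int_{\mathbb C^{nh}}\frac{d^{2nh}u}{\pi^{nh}}\exp\Big(-\frac1\pi\int|\beta_{u,\delta}|_g^2\,a^{-1}dv\Big)
\end{equation}
and $|\beta|^2_g\,dv=|\beta|^2d^2z$.

We take as the action
\begin{equation}\label{action}
S=\frac1{4\pi}\int\big(|\nabla\phi|^2+bK\phi\big)dv+nS_{an}+S_\gamma .
\end{equation}
This is the sigma model on (\ref{ansatz}), with a single correction of the type found in \cite{ht}:
\begin{equation}\label{exact}
d\phi^2\ \longrightarrow\ (1+2n\alpha'A'^2)\,d\phi^2 .
\end{equation}
The function $A'=-b(1-\lambda a)$ and all its derivatives are bounded. The corrected metric is thus complete and has bounded curvature. In $D=5$ its $AdS$ end has squared radius $(2/7+4)\alpha'=30\alpha'/7$.

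Once $\gamma$ is integrated out, $S_{an}$ cancels. What remains is a free linear dilaton weighted by $W_\delta$.

\section{The Warp Factor as a Random Measure}

The functional (\ref{W}) makes sense if $a^{-1}dv$ is replaced by a positive measure. We therefore need only define $e^{2b\phi}dv$.

Write $\phi=\phi_0+X$, where $X$ is the Gaussian field with covariance $G$. The free measure is $Z\,d\phi_0\,dP(X)$. Let $\phi_\eps$ be the average over a geodesic circle of radius $\eps$. We use the following standard facts about Gaussian multiplicative chaos \cite{gmc,dkrv,grv}. For $0<\sigma<1$ the limit
\begin{equation}\label{gmc}
M_\sigma=\lim_{\eps\to0}\eps^{2\sigma^2}e^{2\sigma\phi_\eps}dv
\end{equation}
exists in $L^1(P)$ when tested against bounded functions, and it has no atoms. It is multiplied by $e^{2\sigma f}$ under $\phi\to\phi+f$, and by $e^{(1+\sigma^2)\tau}$ under $g\to e^\tau g$. The mass of any disc has moments of all negative orders. For $t<2+2\sigma^2$, the integral of $d(z,z_0)^{-t}$ against $M_\sigma$ is almost surely finite, where $d$ is the distance. For $\sigma\geq1$ the limit (\ref{gmc}) is zero.

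Define
\begin{equation}
\theta=\min(1,b^{-2}),\qquad \sigma=\theta b=\min(b,b^{-1}).
\end{equation}
As a cutoff we use a random lattice. Take a Poisson set of points $w_l$ of density $\eps^{-2}$, carrying independent positive weights $\eta_l$ with a common tail $P(\eta>t)\sim Ct^{-1/b^2}$. Put
\begin{equation}\label{meps}
m_\eps=\eps^{2+2b^2}\sum_l\eta_l\,e^{2b\phi_\eps(w_l)}\,\delta_{w_l}.
\end{equation}
The function $\psi(t)=1-\E e^{-t\eta}$ is asymptotically proportional to $t^\theta$ as $t\to0$. We rescale $\eta$ so that $\psi(t)/t^\theta\to1$. This ratio is bounded on $t>0$.

\emph{As $\eps\to0$, $m_\eps$ converges in law, jointly with $\phi$, to the random measure $m$ characterized by}
\begin{equation}\label{laplace}
\E\big[e^{-\int f\,dm}\,\big|\,\phi\big]=\exp\Big(-\int f^{\theta}\,dM_\sigma\Big),\qquad f\ge0 .
\end{equation}

To prove this, take $f$ bounded and let $T=\eps^{2+2b^2}fe^{2b\phi_\eps}$. Since $\theta(2+2b^2)=2+2\sigma^2$, the Poisson formula gives
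\begin{equation}
-\log\E\big[e^{-\int f\,dm_\eps}\,\big|\,\phi\big]=\eps^{-2}\!\int\psi(T)\,dv=\int\frac{\psi(T)}{T^\theta}\,f^\theta\,\eps^{2\sigma^2}e^{2\sigma\phi_\eps}dv .
\end{equation}
At each point the weight $\eps^{2\sigma^2}e^{2\sigma\phi_\eps}$ has bounded expectation. Tilting $P$ by this weight shifts the mean of $\phi_\eps$ by $2\sigma\log(1/\eps)+O(1)$ and leaves its variance $\log(1/\eps)+O(1)$ unchanged. Under the tilted law,
\begin{equation}
\log T=-2|1-b^2|\log(1/\eps)+O\big(\sqrt{\log(1/\eps)}\big)
\end{equation}
wherever $f>0$. So $T\to0$ in probability. By bounded convergence, replacing $\psi(T)/T^\theta$ by $1$ makes an error that vanishes in $L^1(P)$. Equation (\ref{gmc}) now gives (\ref{laplace}).

For $b<1$ the weights drop out and $m=M_b$. For $b>1$, $m$ is the atomic chaos of \cite{dup,bjrv}. Its atoms, with position $w$ and mass $t$, form a Poisson process of intensity $M_{1/b}(dw)\,\theta\,t^{-1-\theta}dt/\Gamma(1-\theta)$. In both cases $m$ has four properties.
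\begin{enumerate}
\item[(a)] Under $\phi\to\phi+f$, it is multiplied by $e^{2bf}$.
\item[(b)] Under $g\to e^\tau g$, it is multiplied by $e^{(1+b^2)\tau}$.
\item[(c)] The mass of any disc has moments of all negative orders.
\item[(d)] For $t<2+2b^2$, $\int d(z,z_0)^{-t}dm$ is almost surely finite.
\end{enumerate}
Properties (a) and (b) hold in law given $\phi$. They follow from (\ref{laplace}), because $\sigma/\theta=b$ and $(1+\sigma^2)/\theta=1+b^2$. For (c), a Mellin transform of (\ref{laplace}) gives, for a disc $\cal B$ and $q>0$,
\begin{equation}
\E\big[m({\cal B})^{-q}\,\big|\,\phi\big]=\frac{\Gamma(1+q/\theta)}{\Gamma(1+q)}\,M_\sigma({\cal B})^{-q/\theta}.
\end{equation}
For (d), multiply $f$ in (\ref{laplace}) by a constant tending to zero. This shows that $\int f\,dm$ is finite whenever $\int f^\theta dM_\sigma$ is. Finally, $\theta t<2+2\sigma^2$ is equivalent to $t<2+2b^2$.

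The exponent $\theta$ is forced within this family of measures. Equation (\ref{laplace}) with $\sigma=\theta b$ defines a nonzero measure obeying (a) for any $0<\theta\le1$ with $\theta b<1$. Property (b), which is what Weyl invariance will require, holds only if $(1-\theta)(1-\theta b^2)=0$. For each $b\ne1$ exactly one root is admissible. When $n=1$, the interaction obtained for $b>1$ is the second screening operator of the $SL(2)$ model \cite{gn}.

For $\lambda>0$, $W_\delta[\lambda\,dv+\mu m_\eps]$ is a bounded continuous function of finitely many integrals of bounded functions against $m_\eps$. The cutoff can therefore be removed at fixed $\phi_0$ and $\delta$, which replaces $m_\eps$ by $m$.

\section{The Interpolating Background}

We can now define the correlators of $V_k=e^{2\alpha_k\phi}e^{ip_k\cdot x}(z_k)$, for real $\alpha_k$:
\begin{equation}\label{def}
\Big\langle\prod_kV_k\Big\rangle_g=Z^{2n+1}\lim_{\delta\to0}\int d\phi_0\,\E\Big[e^{-\frac b{4\pi}\int K\phi\,dv}\prod_k\delta^{2\alpha_k^2-\lambda p_k^2/2}e^{2\alpha_k\phi_\delta(z_k)}\,W_\delta[\lambda\,dv+\mu m]\Big].
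\end{equation}
The same formula at $\lambda=0$ defines the $AdS$ model. Let
\begin{equation}
s=\sum_k\alpha_k+b(h-1),
\end{equation}
and set $\kappa=1$ if some $p_k\neq0$, and $\kappa=0$ otherwise. Our main result is the following.

\emph{Let $n\ge1$, $b\neq1$, $\lambda\ge0$, and suppose that all $\alpha_k<b/2$. The limit (\ref{def}) is finite and positive in exactly these cases:}
\begin{equation}\label{range}
\begin{array}{lll}
\kappa=1,&\lambda>0,& s>0;\\
\kappa=1,&\lambda=0,& s>nhb;\\
\kappa=0,&\lambda>0,& 0<s<nhb .
\end{array}
\end{equation}
\emph{It is covariant under orientation-preserving diffeomorphisms. For every smooth $\tau$,}
\begin{equation}\label{weyl}
\Big\langle\prod_kV_k\Big\rangle_{e^\tau g}=\exp\Big(\frac c{96\pi}\int\big(|\nabla\tau|^2+2K\tau\big)dv-\sum_k\Delta_k\tau(z_k)\Big)\Big\langle\prod_kV_k\Big\rangle_g ,
\end{equation}
\emph{where}
\begin{equation}\label{cdelta}
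c=2n+1+6b^2,\qquad \Delta_k=\alpha_k(b-\alpha_k)+\tfrac14\lambda p_k^2 .
\end{equation}
With $b$ as in (\ref{warp}), this gives $c=26$.

We first derive a formula for the limit, then bound it, and finally check (\ref{weyl}).

\medskip\noindent{\it The formula.}
Introduce the source and its potential,
\[
j=2\sum_k\alpha_k\delta_{z_k}-\frac b{4\pi}K,\qquad U(z)=\int G(z,\cdot)\,j .
\]
Gauss-Bonnet gives $\int j=2s$. By the Cameron-Martin formula, the exponential linear in $X$ shifts $X$ by the regularized potential $U_\delta$. By (a), this multiplies $m$ by $e^{2bU_\delta}$.

The first sum in (\ref{beta}) is $\pd$-exact, so it is orthogonal to the $\omega_\ell$. Thus
\begin{equation}
\frac1\pi\int|\beta_{u,\delta}|^2d^2z=|u|^2+\frac12\sum_{k,l}p_k\cdot p_l\,G_{\delta\delta}(z_k,z_l).
\end{equation}
The self-contractions are $G_{\delta\delta}(z_k,z_k)=\log(1/\delta)+G_{reg}(z_k)+o(1)$. Their divergences are cancelled by the powers of $\delta$ in (\ref{def}). Subject to the exchange of limits justified below, we obtain
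\begin{equation}\label{main}
\Big\langle\prod_kV_k\Big\rangle_g={\cal F}\int d\phi_0\,\rho(\phi_0),\qquad
\rho=e^{2s\phi_0}\int\frac{d^{2nh}u}{\pi^{nh}}\,e^{-\lambda|u|^2}\,\E\,e^{-yY_u}.
\end{equation}
Here $y=\mu e^{2b\phi_0}$, and
\begin{equation}\label{Y}
Y_u=\frac1\pi\int|\beta_u|^2_g\,e^{2bU}dm,\qquad
{\cal F}=Z^{2n+1}\exp\Big(\frac12\iint jGj-\frac\lambda2\sum_{k,l}p_k\cdot p_l\,G(z_k,z_l)\Big).
\end{equation}
In these expressions $m$ is evaluated at $\phi_0=0$, and coincident values of $G$ are replaced by $G_{reg}$. The form $\beta_u$ is (\ref{beta}) without the averaging, and it is meromorphic because $\sum p_k=0$.

\medskip\noindent{\it The bounds.}
Let $Y_{u,\delta}$ be the regularized version of $Y_u$. We claim that, uniformly in $u$ and in small $\delta$,
\begin{equation}\label{sandwich}
\xi\,(\kappa+|u|^2)\ \le\ Y_{u,\delta}\ \le\ \Xi\,(\kappa+|u|^2).
\end{equation}
Here $\Xi$ is almost surely finite, and $\xi>0$ has moments of all negative orders.

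For the upper bound, write $d_k=d(z,z_k)$. Near $z_k$, the function $G_\delta(z,z_k)$ equals $-\log\max(d_k,\delta)$ up to bounded terms, and its gradient is $O(1/\max(d_k,\delta))$. The integrand of $Y_{u,\delta}$ is therefore at most
\begin{equation}
C(\kappa+|u|^2)\Big(1+\sum_kd_k^{-2-4b\alpha_k}\Big).
\end{equation}
Since $\alpha_k<b/2$, this is integrable by (d). Dominated convergence also gives $Y_{u,\delta}\to Y_u$ almost surely.

For the lower bound, note that $\pd_zG(z,w)$ is harmonic in $w\neq z$. Hence $\beta_{u,\delta}=\beta_u$ outside the small circles. Consider the finite-dimensional space of forms $t\beta_0+\sum u_\ell\omega_\ell$, where $\beta_0$ is $\beta_u$ at $u=0$. The expression $\kappa|t|^2+|u|^2$ is a squared norm on it, because $\beta_0$ has a pole when $\kappa=1$ and vanishes when $\kappa=0$.

Each form of unit norm is bounded away from zero on some closed disc avoiding the $z_k$, and so are all nearby forms. The unit sphere is compact. There are thus finitely many discs ${\cal B}_i$, and a constant $C'>0$, such that every form of unit norm has $|\beta|_g^2\ge C'$ throughout one of the discs. On these discs $U_\delta$ is uniformly bounded. We may therefore take $\xi$ to be a constant times $\min_im({\cal B}_i)$, and (c) completes the proof of (\ref{sandwich}).

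Insert (\ref{sandwich}) in (\ref{main}) and integrate over $u$. Use
\[
\lambda+y\xi\ge\min(1,\xi)(\lambda+y),\qquad \lambda+y\Xi\le\max(1,\Xi)(\lambda+y),
\]
together with $\lambda+y=a(\phi_0)^{-1}$. The result is
\begin{equation}\label{bounds}
\E\big[\max(1,\Xi)^{-nh}e^{-\kappa y\Xi}\big]\ \le\ \frac{\rho(\phi_0)}{e^{2s\phi_0}a(\phi_0)^{nh}}\ \le\ \E\big[\min(1,\xi)^{-nh}e^{-\kappa y\xi}\big].
\end{equation}
Both sides lie between positive constants for $y\le1$. If $\kappa=0$, they do so for all $y$. If $\kappa=1$, the right side decreases faster than any power of $y$, because $e^{-y\xi}\le C_q(y\xi)^{-q}$ for every $q>0$.

The $\phi_0$ integral therefore converges exactly in the cases (\ref{range}). The lower bound in (\ref{sandwich}) is uniform in $\delta$, so in those cases dominated convergence justifies (\ref{main}). In the remaining cases the limit is infinite by Fatou's lemma. The argument is unchanged if each operator has its own radius and is normalized with that radius.

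\medskip\noindent{\it The Weyl anomaly.}
Covariance under diffeomorphisms holds because (\ref{main}) is built intrinsically from $(\Sigma,g)$. In particular it does not depend on the choice of orthonormal basis $\omega_\ell$.

Now replace $g$ by $e^\tau g$ in (\ref{def}). The measure $d\phi_0\,dP(X)$ is unchanged, since the change in the mean of $X$ is absorbed in $\phi_0$. The Green function changes by a function of $z$ plus a function of $w$. This drops out of $\beta$ by momentum conservation.

The curvature term acquires the factor $\exp(\frac b{4\pi}\int\phi\,\nabla^2\tau\,dv)$. By the Cameron-Martin formula, this factor equals $\exp(\frac{b^2}{16\pi}\int|\nabla\tau|^2dv)$ together with the shift
\begin{equation}
\phi\to\phi-\tfrac b2\tau .
\end{equation}
Applied to the original curvature term, the shift gives $\exp(\frac{b^2}{8\pi}\int K\tau\,dv)$. These two factors contribute $6b^2$ to $c$. Polyakov's formula for $Z^{2n+1}$ contributes $2n+1$.

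In $W_\delta$, the term $\lambda|\beta|_g^2dv$ is invariant. The term $|\beta|_g^2dm$ is multiplied by
\begin{equation}
e^{-\tau}\cdot e^{(1+b^2)\tau}\cdot e^{-b^2\tau}=1 .
\end{equation}
The three factors come from the norm, from (b), and from (a) applied to the shift.

Finally, the radius about $z_k$, measured with $g$, becomes $\delta e^{-\tau(z_k)/2}$. Re-expressing the normalization of $V_k$ in terms of this radius gives $e^{(\alpha_k^2-\lambda p_k^2/4)\tau(z_k)}$. The shift gives $e^{-b\alpha_k\tau(z_k)}$. Their product is $e^{-\Delta_k\tau(z_k)}$, which proves (\ref{weyl}) and (\ref{cdelta}).

\medskip
The vacuum amplitude deserves a comment. Without insertions we have $\kappa=0$ and $s=b(h-1)$, and (\ref{bounds}) becomes
\begin{equation}\label{profile}
C^{-1}\ \le\ \frac{\rho(\phi_0)}{a(\phi_0)^n\,e^{(2h-2)\Phi(\phi_0)}}\ \le\ C .
\end{equation}
The constant $C$ depends on $(\Sigma,g)$, $n$ and $b$, but not on $\phi_0$, $\lambda$ or $\mu$. The denominator is the classical volume element times the classical power of the string coupling. The two asymptotic slopes of the dilaton found in \cite{aghr} thus hold exactly, even though the curvature is large in string units.

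Since $h-1<nh$, \emph{the vacuum amplitude per unit boundary volume is finite for $\lambda>0$, on every surface of genus $h\ge2$}. It diverges both for pure $AdS$ and for the pure linear dilaton. Rescaling $u$ and shifting $\phi_0$ in (\ref{main}) gives its exact dependence on the parameters,
\begin{equation}
\langle1\rangle_g\ \propto\ \lambda^{-n}\big(\lambda^{1-n}/\mu\big)^{h-1}.
\end{equation}
The genus-counting parameter $\lambda^{1-n}/\mu$ is proportional to the supremum of $e^{2\Phi}$. In five dimensions that supremum is $1/(4\lambda\mu)$.

Flat spectator dimensions can be added freely. They only change $D$ in (\ref{warp}). The value $D=20$ gives $b=1$ and is not covered.

\section{Comments on Holography and Closed Tachyons}

On the sphere there is no $u$ integral. For $\kappa=1$ and $s>0$, (\ref{main}) reduces to
\begin{equation}\label{sphere}
\Big\langle\prod_kV_k\Big\rangle=\frac{\cal F}{2b}\,\Gamma(s/b)\,\mu^{-s/b}\,\E\big[Y^{-s/b}\big].
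\end{equation}
The parameter $\lambda$ appears only in the free factor $\cal F$. We draw two consequences, and then turn to the tachyon.

\medskip\noindent{\it The reflection amplitude.}
Take three operators with momenta $(p,-p,0)$, and a metric equal to $|dz|^2$ on a disc containing the three points. Then
\begin{equation}
|\beta|^2=\frac{p^2|z_{12}|^2}{4|z-z_1|^2|z-z_2|^2}.
\end{equation}
Following \cite{rt}, we absorb this factor into $\phi$. The function $\chi=\frac1{2b}\log|\beta|_g^2$ satisfies
\begin{equation}
j'\equiv-\frac1{2\pi}\nabla^2\chi=\frac1b(\delta_{z_1}+\delta_{z_2})-\frac1{4\pi b}K .
\end{equation}
Up to a constant, $U+\chi$ is therefore the potential of $j+j'$. This source has background charge $b+1/b=\sigma+1/\sigma$ and charges
\begin{equation}\label{charges}
\alpha_1+\tfrac1{2b},\qquad\alpha_2+\tfrac1{2b},\qquad\alpha_3 .
\end{equation}
By (\ref{laplace}), the expectation in (\ref{main}) is that of Liouville theory with interaction $(\mu/\pi)^\theta M_\sigma(\Sigma)$.

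Comparing Gaussian prefactors, our correlator is the Liouville one times $\exp(-\int j\chi)$ and times a factor independent of the $\alpha_k$. Finite parts are understood at $z_1$ and $z_2$, where both equal $\frac1{2b}\log(p^2/4)$. Apart from powers of $|z_{kl}|$ and a factor independent of the $\alpha_k$ and $p$, we have $\exp(-\int j\chi)=(p^2/4)^{-s/b}$. The structure constant is thus proportional to the Liouville one with charges (\ref{charges}), coupling $\sigma$ and cosmological constant $\mu_L=(\mu p^2/4\pi)^\theta$.

The charges (\ref{charges}) obey the Seiberg bounds. In that range the Liouville structure constant was proved in \cite{krv} to be given by the DOZZ formula. That formula is meromorphic in the charges. For a charge written as $(\sigma+\sigma^{-1}-q)/2$, its value at $q$ is its value at $-q$ times
\[
-\Big(\pi\mu_L\frac{\Gamma(\sigma^2)}{\Gamma(1-\sigma^2)}\Big)^{q/\sigma}\,\frac{\Gamma(1-\sigma q)\,\Gamma(1-q/\sigma)}{\Gamma(1+\sigma q)\,\Gamma(1+q/\sigma)} .
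\]
In our case $q=b\nu$, with $\nu=1-2\alpha_1/b$. The exact amplitude for the reflection $\alpha\to b-\alpha$ is then
\begin{equation}\label{R}
R(\nu,p)=-\Big(\frac{\hat\mu\,p^2}4\Big)^{\nu}\,\frac{\Gamma(1-\nu)\,\Gamma(1-b^2\nu)}{\Gamma(1+\nu)\,\Gamma(1+b^2\nu)},\qquad
\hat\mu=\frac\mu\pi\Big(\frac{\pi\Gamma(\sigma^2)}{\Gamma(1-\sigma^2)}\Big)^{1/\theta}.
\end{equation}
It does not depend on $n$. For $n=1$ it reproduces the known amplitude \cite{teschner,ttbar}. As $b\to0$ we have $\hat\mu\simeq\mu/b^2$, and (\ref{R}) becomes the reflection coefficient of $e^{b\phi}K_\nu(\sqrt\mu\,|p|e^{b\phi}/b)$, which solves the wave equation in (\ref{ansatz}).

Equation (\ref{R}) also tests the prescription of Section 3. At fixed $\hat\mu$, its value for $b>1$ is the analytic continuation of its value for $b<1$. In particular, for non-integer $b^2$ it keeps the pole at $\nu=1$. The residue there is linear in $p^2$, as expected from one insertion of $|\beta|^2e^{2b\phi}$.

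The effective coefficient of that insertion is $\hat\mu\,\Gamma(1-b^2)/\Gamma(b^2)$. It equals $\mu$ for $b<1$. For $b>1$ it can have either sign, as in Liouville duality \cite{krv}, and at $b^2=7/2$ it is negative. The parameter that stays positive is $\hat\mu$, as it must for $R$ to be a phase at imaginary $\nu$.

\medskip\noindent{\it Boundary rotations.}
The $B$-field preserves only $U(n)\subset SO(2n)$ \cite{dbs}. It does not enter the scalar wave equation or (\ref{R}), so one might hope that scalar correlators do not detect it. They do.

Let $n\geq2$, and take three momenta with $p_1$ and $p_2$ linearly independent. At fixed scalar products, $SO(2n)$ rotations move $t=\Omega(p_1,p_2)$ through the whole interval
\[
|t|\le t_0,\qquad t_0^2=p_1^2p_2^2-(p_1\cdot p_2)^2 .
\]
\emph{The three-point function is even and strictly convex in $t$. It is largest at $|t|=t_0$, where it coincides, up to a power of $Z$, with the $n=1$ correlator at the same $b$.}

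To see this, write $\beta=\bar p_1e_1+\bar p_2e_2$, with $e_k=\frac12\big(\frac1{z-z_3}-\frac1{z-z_k}\big)$. Then
\begin{equation}
|\beta|^2=p_1^2|e_1|^2+p_2^2|e_2|^2+2\,p_1\cdot p_2\,\mathrm{Re}(e_1\bar e_2)-2t\,\mathrm{Im}(e_1\bar e_2).
\end{equation}
Hence $Y=Y^{(0)}+tY^{(1)}$ is affine in $t$, while $\cal F$ does not depend on $t$. Since $Y^{-s/b}$ is strictly convex in $Y$, the correlator (\ref{sphere}) is strictly convex in $t$ unless $Y^{(1)}=0$ almost surely.

Suppose that $Y^{(1)}=0$ almost surely. The ratio $e_1/e_2$ is a non-constant M\"obius map, so $\mathrm{Im}(e_1\bar e_2)>0$ on some disc. Take a smooth bump function $f\geq0$ supported in that disc. Shifting $X$ by $f$ minus its mean preserves null sets. By (a), $Y^{(1)}$ would then also vanish with $m$ replaced by $e^{2bf}m$. Subtracting the two identities shows that some disc has zero mass, which contradicts (c).

For evenness, use covariance to choose the round metric and real $z_k$. The map $z\to\bar z$ then preserves $U$, $Y^{(0)}$ and the law of $m$, and it reverses the sign of $Y^{(1)}$. At $|t|=t_0$ the Cauchy-Schwarz inequality is saturated. The momenta then lie in a complex line, and $Y$ is that of the $n=1$ model. This proves the claim.

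A $U(n)$-invariant normalization of the operators depends on the momenta only through $|p_k|$, so it cannot remove the dependence on $t$. Any boundary theory of the kind suggested in \cite{aghr} must reproduce this anisotropy already in its scalar sector.

\medskip\noindent{\it The tachyon.}
The mass-shell condition for a scalar of mass $m_T$ is $\Delta=-m_T^2/4$. By (\ref{cdelta}) it reads
\begin{equation}\label{shell}
b^2\nu^2=b^2+m_T^2+\lambda p^2 .
\end{equation}
Imaginary $\nu$ is excluded for all real $p$ precisely when $m_T^2\geq-b^2$. In five dimensions this is the bound $m_T^2\ge-21/(6\alpha')$ of \cite{aghr}, which therefore receives no $\alpha'$ correction. The closed string tachyon, with $m_T^2=-4/\alpha'$, still violates it.

On-shell tachyon amplitudes can nevertheless be computed directly when $\lambda>0$. In $D=5$, equation (\ref{shell}) gives $0<\nu<1/3$ in the window
\begin{equation}
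\tfrac12<\lambda p^2<\tfrac89 .
\end{equation}
For three momenta in this window we have $\alpha_k<b/2$ and $s>0$. The three-tachyon amplitude of the interpolating background is then given by the convergent expression (\ref{sphere}), exactly in $\alpha'$, and it is not $SO(4)$ invariant.

At higher genus the tachyon is expected to cause divergences at the boundary of moduli space. The finiteness proved here concerns the strong coupling region of the target space and does not address those divergences.

\end{document}
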